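\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\hspace{2mm}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1:}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\title{$k$-forest and Dial-a-Ride within $n^{1/5+\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The {\em $k$-forest problem} asks for a cheapest network that connects at least $k$ of $m$ given pairs in an $n$-point metric. We give an $O(n^{1/5+\eps})$-approximation algorithm for every fixed $\eps>0$. This improves on the $O(\sqrt n)$ ratio of Gupta, Hajiaghayi, Nagarajan \& Ravi, and on the recent ratios $n^{0.3+\eps}$ of Chlamt\'a\v{c} and $\tilde O(n^{1/4})$ of Zhao \& Xiao. The same guarantee follows for non-preemptive {\em Dial-a-Ride}.

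\medskip\noindent On star metrics, $k$-forest is the smallest $k$-edge subgraph problem, which can be approximated with exponent $3-2\sqrt2+\eps\approx0.172$. We give evidence that general metrics are strictly harder. We construct two distributions on trees of constant depth whose optima differ by a factor $n^{2/(5+4\sqrt2)-\eps}\approx n^{0.187}$, and prove that low-degree polynomials cannot tell them apart.
\end{abstract}

\section{Introduction}

Steiner forest asks for a cheapest network joining every pair on a given list, and $k$-MST asks for a cheapest tree on any $k$ vertices. Both have constant-factor approximations. Their common generalization, in which only $k$ of the pairs have to be joined, behaves very differently, since choosing the pairs is already a dense subgraph problem when the metric is a star~\cite{hj}. Gupta, Hajiaghayi, Nagarajan \& Ravi~\cite{ghnr} gave an $O(\min\{\sqrt n,\sqrt k\})$-approximation for this $k$-forest problem, and showed that any improvement carries over to the Dial-a-Ride problem in vehicle routing. Their exponent of $n$ was recently lowered to $0.3+\eps$~\cite{ch} and then to $1/4$~\cite{zx}.

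In this paper we lower it to $1/5+\eps$. It is natural to hope that one can go all the way down to the exponent known for stars. Our second result is evidence that one cannot.

\subsection{The $k$-Forest Problem}

\begin{defn}[The $k$-Forest Problem]
The input is a metric $(V,d)$ on $n$ points, a list of $m$ demand pairs $(s_i,t_i)\in V\times V$, and a target $k\le m$. The goal is a subgraph of minimum length in which at least $k$ of the pairs are connected.
\end{defn}

Section~\ref{sec:kf} proves our main theorem. Throughout, hidden constants and the degree of the running time may depend on $\eps$, and randomized guarantees hold with high probability.

\begin{thm}[Approximating $k$-forest]\label{thm:main}
For every fixed $\eps>0$, $k$-forest has a randomized polynomial-time algorithm with approximation ratio $O(\min\{n^{1/5+\eps}\log 2k,\ m^{1/6+\eps}\})$. If $k$ is polynomial in $n$, and in particular if the pairs are distinct, the ratio is $O(n^{1/5+\eps})$.
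\end{thm}

After a tree embedding, the demands form a bipartite graph between the leaves of two shallow trees, and we must pick many edges while touching few nodes on {\em every} level. We search for them by a bounded sequence of steps like the ``hair'' and ``backbone'' steps of dense subgraph algorithms~\cite{bccfv,cdk,cdm}. The obstacle is that a set of edges can be economical at the leaves and wasteful near the roots. We deal with this by collecting {\em pieces}. A piece is better than necessary by a factor $\lambda$ in one tree, and in return it may ignore the upper levels of the other tree. We collect $\lambda$ times more edges than we need, and repair the ignored levels only at the end. A potential argument shows that one of the sets in our search is a piece.

On a star with unit edges, $k$-forest is the smallest $k$-edge subgraph problem. That problem has an $O(n^{3-2\sqrt2+\eps})$-approximation, which is conjectured to be optimal~\cite{cdk}. Here $3-2\sqrt2=0.1715\ldots$\,. Section~\ref{sec:lb} gives a larger gap on deeper trees.

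\begin{thm}[A gap hidden from low-degree polynomials]\label{thm:lb}
Let $\theta=2/(5+4\sqrt2)=0.1876\ldots$\,. For every $\eps>0$ there is a $\gamma>0$ and, for infinitely many $n$, two distributions $\PP,\QQ$ of $k$-forest instances on $n$-vertex trees of constant depth, such that:
\begin{enumerate}
\item Under $\PP$ the optimum is $O(1)$.
\item Under $\QQ$ the optimum is at least $n^{\theta-\eps}$ with probability $1-o(1)$.
\item Every polynomial $g$ of degree at most $n^\gamma$ in the indicators of the tree edges and the demand pairs satisfies $|\E_\PP\, g-\E_\QQ\, g|\le o(1)\cdot\sqrt{\mathrm{Var}_\QQ\, g}$.
\end{enumerate}
\end{thm}

An approximation algorithm with exponent below $\theta$ would distinguish $\PP$ from $\QQ$. Theorem~\ref{thm:lb} is unconditional, but it concerns a restricted class of tests and is not a proof of hardness. It is the same kind of evidence that~\cite{dmw} gives for the conjectured hardness of the star case. We do not close the gap between $\theta$ and $1/5$.

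\subsection{The Dial-a-Ride Problem}

\begin{defn}[The Dial-a-Ride Problem]
The input is a metric on $n$ points, a depot, $m$ objects with sources and destinations, and a vehicle of capacity $k$. The goal is a shortest closed tour from the depot that delivers all objects and never holds more than $k$ at once. An object stays on board from its source to its destination.
\end{defn}

In the {\em weighted} version, objects have sizes and the capacity bounds the total size on board. In the {\em non-uniform} version, the cost of each edge is a non-decreasing function of the number of objects on board. Section~\ref{sec:dr} combines our algorithm with the reductions of~\cite{ghnr} to give the following.

\begin{thm}[Approximating Dial-a-Ride]\label{thm:dr}
For every fixed $\eps>0$, there is a randomized $O(n^{1/5+\eps})$-approximation for Dial-a-Ride and for weighted Dial-a-Ride, and a randomized $O(n^{1/5+\eps}\log^2m)$-approximation for non-uniform Dial-a-Ride.
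\end{thm}

\subsection{Related Work}

\hd{The $k$-forest problem} The problem is due to Hajiaghayi \& Jain~\cite{hj}. Segev \& Segev~\cite{ss} obtained the ratio $O(\min\{n^{2/3},\sqrt m\}\log n)$, which was then improved in~\cite{ghnr}. Dinitz, Kortsarz \& Nutov~\cite{dkn} reached $n^{0.448}$ for unit edge lengths. The works closest to ours are the $n^{0.3+\eps}$-approximation of Chlamt\'a\v{c}~\cite{ch} and the $O(n^{1/4}\log^{12}n)$-approximation of Zhao \& Xiao~\cite{zx}, and our preprocessing follows theirs. The reduction to two regular trees of constant depth and the bound for dense instances appear in~\cite{ch}. Cutting each side into cheap blocks, bundling parallel demands and moving endpoints to their ancestors appear in~\cite{zx}. The new part of our algorithm is in Sections~\ref{sec:alg} and~\ref{sec:find}. There is evidence that the $O(\sqrt k)$ ratio of~\cite{ghnr} is optimal as a function of $k$~\cite{mrs,ch}.

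\hd{Dense subgraphs} Bhaskara et al.~\cite{bccfv} introduced the log-density method, which derives worst-case algorithms from the study of planted random instances. It was later applied to smallest $k$-edge subgraph~\cite{cdk} and minimum $k$-union~\cite{cdm}. The thresholds it predicts for dense subgraphs are supported by sum-of-squares~\cite{jprx} and low-degree~\cite{dmw} lower bounds. Low-degree bounds for a fixed planted structure, which is the form we use, appear in~\cite{bjrz,hs}. Such bounds are a standard indication of hardness~\cite{hop}, although they do not imply it in general~\cite{mao}.

\hd{Dial-a-Ride} The algorithm of Charikar \& Raghavachari~\cite{cr}, with the embedding of~\cite{frt}, has ratio $O(\sqrt k\log n)$. In terms of $n$, the best previous ratio was $O(n^{1/4}\log^{12}n)$~\cite{zx}. The same paper proves super-constant hardness under the Exponential Time Hypothesis.

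\section{The $k$-forest problem}\label{sec:kf}

As in~\cite{ghnr}, we work with the density version of the problem.

\begin{defn}[Minimum-ratio $k$-forest]
Given an instance of $k$-forest, choose between $1$ and $k$ demands and a tree containing their endpoints, so as to minimize the length of the tree per chosen demand.
\end{defn}

To {\em guess} a quantity is to try all its values and keep the best valid output. We guess a constant number of quantities, each from a polynomial range. We assume that $0<\eps\le1/2$ and that $n$ exceeds a suitable constant, since smaller instances can be solved by enumeration.

\subsection{Reduction to two trees}

Consider a {\em left} and a {\em right} rooted tree. Each has at most $n$ leaves, and all its leaves have the same depth, which is at most $h$. A {\em level} is the set of nodes at one depth in one tree. We write $L$ and $R$ for the two leaf levels, and also for the two sides. An {\em edge} joins a left leaf to a right leaf. It {\em meets} these two leaves and all their ancestors. For a set $F$ of edges, the {\em degree} of a node is the number of edges of $F$ that meet it, and $N_j(F)$ is the number of nodes of level $j$ that $F$ meets. Each level $j$ has an integer budget $a_j\ge1$, and the two roots have budget $1$. The {\em costs} of $F$ are
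\[
c_L(F)=\max_{j\text{ left}}\frac{N_j(F)}{a_j},\qquad c_R(F)=\max_{j\text{ right}}\frac{N_j(F)}{a_j}.
\]
We write $x\lesssim y$ if $x\le y(\log n)^{C}$ for a constant $C=C(h,\eps)$, and $x\approx y$ if $x\lesssim y\lesssim x$.

\begin{thm}[Two-tree problem]\label{thm:two}
Fix $h$ and $\eps$, and let $f=n^\eps\min\{n^{1/5},m^{1/6}\}$. Let $E$ be a multiset of at most $m$ edges that contains a set of $k$ edges with both costs at most $1$. Then in deterministic polynomial time one can find a set of $\gtrsim k$ edges of $E$ with both costs at most $2f$.
\end{thm}

We prove this in Sections~\ref{sec:pre}--\ref{sec:find}. First we show why it suffices.

\begin{lem}\label{lem:ratio}
For every fixed $\eps>0$, minimum-ratio $k$-forest has a randomized $O(\min\{n^{1/5+\eps},m^{1/6+\eps}\})$-approximation algorithm.
\end{lem}
\begin{pf}
At the loss of a factor $2$, delete the points that lie in no demand, so that $n\le2m$. Let an optimal tree serve $k'\le k$ demands. We may assume that its length is positive. Guess $k'$, a vertex $r$ of the tree, and an upper bound $B$ on its length that is tight within a factor $2$. (The length is within a factor $n$ of some distance.) Delete the points farther than $B$ from $r$, together with their demands.

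By~\cite{frt} we can sample an ultrametric $u\ge d$ with $\E\,u(x,y)=O(\log n)\,d(x,y)$ for all $x,y$. With probability at least $1/2$ the optimal tree has $u$-length $O(B\log n)$, and repetition amplifies this probability. Let $h=\lceil1/\eps\rceil$ and $\Delta_j=2Bn^{-j\eps}$. Form a tree whose root is the set of all points, and whose nodes at depth $j=1,\dots,h$ are the classes of the equivalence relation $u(x,y)\le\Delta_j$. For every $j\ge0$, a class at depth $j$ has diameter at most $\Delta_j$ under $d$. For $j\geq1$, the optimal tree visits at most $1+O(B\log n)/\Delta_j=O(n^{j\eps}\log n)$ classes at depth $j$, and we take this bound as $a_j$. Use two copies of the tree, and turn each demand into an edge from the left leaf containing its source to the right leaf containing its sink.

Apply Theorem~\ref{thm:two} with target $k'$, and keep at most $k'$ of the demands it returns. Their endpoints lie in at most $4fa_j$ classes at depth $j$. Pick a point in each such class and join it to the point picked in the parent class. Then join each endpoint to the point picked in its class at depth $h$. The resulting graph is connected and has length at most
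\[
\sum_{j=1}^h4fa_j\Delta_{j-1}+n\Delta_h=O(fn^\eps\log n)\cdot B.
\]
It serves $\gtrsim k'$ demands. Rescaling $\eps$ gives the lemma.
\end{pf}

\subsection{Simple and regular instances}\label{sec:pre}

We need two ways of partitioning a set of edges. The first is a weak form of a theorem of Alon et al.~\cite{anstv}. Let $c=2h+2$ and $M=(2\log_2n+1)^c$. A nonempty edge set is {\em regular} if, on each level, its nonzero degrees differ by a factor of at most $4cM$.

\begin{lem}[Regular partition]\label{lem:reg}
Any set $F$ of at most $n^2$ edges can be partitioned in polynomial time into $\lesssim1$ regular sets.
\end{lem}
\begin{pf}
Classify each edge by the degrees of the nodes it meets, rounded down to powers of two. There are at most $M$ classes. Take the largest, and let $D_j$ be its rounded degree on level $j$. This class meets at most $|F|/D_j$ nodes of level $j$. While some node of a level $j$ has positive degree less than $D_j/(2cM)$ in the class, delete the edges that meet it. At most $|F|/(2M)$ edges are deleted in total. So a regular set of at least $|F|/(2M)$ edges remains. Remove it from $F$ and repeat. This ends after $O(M\log n)$ rounds.
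\end{pf}

Let $F$ be regular, and let level $j$ lie above level $j'$ in the same tree. Every node of level $j$ met by $F$ has degree $\approx|F|/N_j(F)$. Hence $F$ meets $\approx N_{j'}(F)/N_j(F)$ of its descendants on level $j'$. If $P\subseteq F$ is also regular, comparing these counts at a node met by $P$ gives
\begin{equation}\label{eq:mono}
\frac{N_j(F)}{N_j(P)}\ \lesssim\ \frac{N_{j'}(F)}{N_{j'}(P)}\ \lesssim\ \frac{|F|}{|P|}.
\end{equation}

\begin{lem}[Splitting]\label{lem:split}
For $X\in\{L,R\}$, any edge set $F$ can be partitioned in polynomial time into $O(1+c_X(F)/f)$ parts, each with $c_X\le f$.
\end{lem}
\begin{pf}
Scan the leaves of side $X$ in depth-first order. Add the edges at each leaf to the current part, but start a new part if the cost would exceed $f$. A part closed because of level $j$ meets $\lfloor fa_j\rfloor$ nodes of that level, and earlier parts meet at most one of them. So level $j$ closes at most $N_j(F)/(\lfloor fa_j\rfloor-1)=O(c_X(F)/f)$ parts.
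\end{pf}

We now preprocess the instance of Theorem~\ref{thm:two} in four steps.

\hd{Step 1 (parallel edges)} Group parallel edges into bundles. Let the weight of a bundle be its size, capped at $k$. The promised solution uses at most $n^2$ bundles, of total weight at least $k$, and those lighter than $k/(2n^2)$ contribute less than $k/2$. So for some power of two $w$, it uses $k'\gtrsim k/w$ bundles with weight in $[w,2w)$. Guess $w$ and $k'$. Keep one edge from each bundle in this weight range, discard all other edges, and replace $k$ by $k'$. A solution to the new instance expands to a solution of the old one with the same costs.

\hd{Step 2 (cheap leaves)} If $k\le f$, return any $k$ edges. Otherwise, suppose that $k\le fa_X$ for some $X\in\{L,R\}$. Then $a_X>1$, so level $X$ is not a root. Delete this level, move the ends of the edges to the parents, and solve the new instance starting from Step~1. Keep at most $k$ of the edges returned. They meet at most $k\le fa_X$ nodes of the deleted level. This recursion has depth at most $2h$. So we may assume that $E$ has no parallel edges and that $k>fa_L$ and $k>fa_R$.

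\hd{Step 3 (regularity)} Apply Lemma~\ref{lem:reg} to $E$. Guess the part that has the most edges of the promised solution, and call this part $E$. By Lemma~\ref{lem:reg} again, it contains a regular subset $E^*$ of that solution with $\gtrsim k$ edges. Guess the numbers $|E^*|$ and $N_j(E^*)$, and reset $k=|E^*|$ and $a_j=N_j(E^*)$. The budgets can only decrease, and we still have
\begin{equation}\label{eq:deg}
k\gtrsim fa_L,\qquad k\gtrsim fa_R.
\end{equation}

\medskip
From now on we measure sizes by their logarithms to base $f$. We write $x\preceq y$ for $f^x\lesssim f^y$. Since $f\ge n^\eps$, this implies $x\le y+o(1)$, and we will chain only a bounded number of such inequalities. Define
\[
z_j=\log_f\frac{N_j(E)}{a_j},\qquad \mu=\log_f\frac{|E|}{k}.
\]
By~\eqref{eq:mono}, $0\le z_j\preceq z_X\preceq\mu$ for every level $j$ of side $X$. By~\eqref{eq:deg} and regularity, every leaf met by $E$ has degree $\gtrsim f$. Hence $N_X(E)\lesssim\min\{n,m/f\}\le f^5n^{-5\eps}$. As $f\le n$, this gives
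\begin{equation}\label{eq:five}
\log_fa_X+z_X\le5-\eps\qquad(X=L,R).
\end{equation}

\hd{Step 4 (dense instances)} Split $E$ on the left by Lemma~\ref{lem:split}, and split each part on the right. All parts have both costs at most $f$. The largest has $\gtrsim kf^{\mu-\max\{z_L-1,0\}-\max\{z_R-1,0\}}$ edges. If $\mu\ge z_L+z_R-2$, this is $\gtrsim k$ and we are done. So assume that $\mu<z_L+z_R-2$. Since $z_L,z_R\preceq\mu$, we get
\begin{equation}\label{eq:z}
z_L\succeq2,\qquad z_R\succeq2.
\end{equation}
Also, a left leaf has degree $\lesssim|E|/N_L(E)=f^{\mu-z_L}k/a_L$. So every nonempty $F\subseteq E$ satisfies
\begin{equation}\label{eq:sparse}
\log_f\frac{|F|}{k}\ \preceq\ \log_f\frac{N_L(F)}{a_L}+z_R-2,
\end{equation}
and likewise with the sides exchanged.

\subsection{An $O(n^{1/5+\eps})$ approximation algorithm}\label{sec:alg}

The set $E$ and the numbers $k,a_j,z_j$ stay fixed from here on.

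\begin{defn}[Piece]
Let $\lambda\in[1,n^2]$ be a power of two. A nonempty set $F\subseteq E$ is a {\em left $\lambda$-piece} if
\begin{enumerate}
\item[(i)] $c_L(F)\le f$;
\item[(ii)] $N_j(F)\le fa_j\cdot|F|/(\lambda k)$ for every left level $j$ with $z_j>1$;
\item[(iii)] $N_j(F)\le fa_j\cdot|F|/k$ for every right level $j$ with $z_j>1+\log_f\lambda$.
\end{enumerate}
Right $\lambda$-pieces are defined symmetrically.
\end{defn}

\begin{lem}[Finding a piece]\label{lem:piece}
There is a polynomial-time procedure that, given $E'\subseteq E$, either returns a piece contained in $E'$ or fails. It does not fail if $E'$ contains at least half of $E^*$.
\end{lem}

We prove this lemma in the next subsection, and use it now to complete the algorithm.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:two}]
Keep one bucket for each side and each $\lambda$, so $O(\log n)$ buckets in all. Start with $E'=E$. Repeatedly find a piece in $E'$ and move its edges from $E'$ to the corresponding bucket. Stop when a bucket with parameter $\lambda$ holds at least $\lambda k$ edges, or when the procedure fails.

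Let $U$ be a bucket of left $\lambda$-pieces; right buckets are symmetric. We claim that $c_L(U)\le2f$. On a left level with $z_j\le1$, all of $E$ meets at most $fa_j$ nodes. Consider any other left level. The pieces before the last have fewer than $\lambda k$ edges in total, so by (ii) they meet at most $fa_j$ nodes. By (i), the last piece adds at most $fa_j$ more.

Suppose that we stop because $|U|\ge\lambda k$. On the right levels covered by (iii), summing over the pieces gives $N_j(U)\le fa_j|U|/k$. On the other right levels, $N_j(U)\le N_j(E)\le\lambda fa_j\le fa_j|U|/k$. Thus $c_R(U)\le f|U|/k$. Lemma~\ref{lem:split} splits $U$ into $O(|U|/k)$ parts with $c_R\le f$, and the largest has $\Omega(k)$ edges.

Suppose instead that the procedure fails. Then half of $E^*$ is in the buckets. So some bucket $U$, say a left one, contains $\gtrsim k$ edges of $E^*$. We return a largest subset of $U$ with $c_R\le1$. It can be found by dynamic programming on the right tree, recording the number of nodes used on each of its at most $h+1$ levels.
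\end{pf}

\subsection{Finding a piece}\label{sec:find}

We now prove Lemma~\ref{lem:piece}. Consider the following operations on a set $F\subseteq E'$.
\begin{enumerate}
\item {\em Partition:} replace $F$ by one of the parts given by Lemma~\ref{lem:reg}, or by Lemma~\ref{lem:split} on either side.
\item {\em Star:} keep only the edges of $F$ that meet one chosen leaf.
\item {\em Closure at level $j$:} replace $F$ by all edges of $E'$ that meet a level-$j$ node met by $F$.
\end{enumerate}
The procedure lists every set that can be obtained from $E'$ by at most $15/\eps$ operations, and tests whether it is a piece. The list has polynomial size. For a contradiction, assume that $E'$ contains half of $E^*$ and that no listed set is a piece.

By Lemma~\ref{lem:reg} there is a regular set $E^\circ\subseteq E'\cap E^*$ with $\approx k$ edges. Its nonzero degrees on level $j$ are $\approx k/a_j$, since they are at most those of $E^*$ and their average is at least $|E^\circ|/a_j$.

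A {\em configuration} is a pair $(F,P)$ of regular sets, where $F$ is listed and $P\subseteq F\cap E^\circ$. The algorithm knows $F$, while $P$ is used only in the analysis. We attach to it the nonnegative numbers
\[
p=\log_f\frac{k}{|P|},\qquad p_j=\log_f\frac{a_j}{N_j(P)},\qquad
\xi=\log_f\frac{|F|}{|P|},\qquad \xi_j=\log_f\frac{N_j(F)}{N_j(P)}.
\]
So $p$ measures how much of the optimum has been lost, and $\xi$ measures how diluted the rest is in $F$. Note that $|F|/k=f^{\xi-p}$ and $N_j(F)/a_j=f^{\xi_j-p_j}$. The degrees of $E^\circ$ and~\eqref{eq:mono} give
\begin{equation}\label{eq:conf}
p_j\preceq p,\qquad\qquad \xi_j\preceq\xi_{j'}\preceq\xi\quad\text{if $j$ is at or above $j'$}.
\end{equation}
For $X\in\{L,R\}$ define the cost exponent and the {\em potential}
\[
\ell_X=\log_fc_X(F),\qquad \Phi_X=2p+\log_f\frac{N_X(F)}{a_X}=2p+\xi_X-p_X .
\]
By~\eqref{eq:conf},
\begin{equation}\label{eq:pot}
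\ell_X\preceq\xi_X,\qquad\qquad 0\le p+\xi_X\preceq\Phi_X .
\end{equation}

The numbers $p,\ell_X,\Phi_X$ make sense even if $F$ and $P$ are not regular. We can {\em clean} such a pair with one operation. Take the part in the regular partition of $F$ that has the most edges of $P$, and then take the largest part in the regular partition of those edges. The result is a configuration. Since $F$ shrinks and $P$ loses only a polylogarithmic factor, the new values of $p,\ell_X,\Phi_X$ are $\preceq$ the old ones.

The next two claims together lower the potential by $\eps$. Primed symbols refer to the new configuration.

\begin{cl}[Star step]\label{cl:star}
Let $(F,P)$ be a configuration with $p\preceq1-\eps$, and let $X\in\{L,R\}$. Then $\ell_X+p\succeq2$. Moreover, three operations lead to a configuration with
\[
\Phi'_X\preceq(\ell_X+2p)-(z_X-2)-\eps .
\]
\end{cl}
\begin{pf}
By symmetry let $X=L$. Since $\ell_L,\ell_R\preceq\xi$, we have
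\[
\log_f(|F|/k)=\xi-p\ \succeq\ \max\{\ell_L,\ell_R\}-1+\eps .
\]
So $F$ satisfies (ii) and (iii) with $\lambda=1$. It is not a piece, and hence $\ell_L>1$. Split $F$ on the left and let $F_1$ be the largest part. Then
\[
\log_f(|F_1|/k)\ \succeq\ \xi-p-(\ell_L-1)\ \succeq\ \eps .
\]
So $|F_1|\ge k$, and $F_1$ satisfies (i) and (ii) with $\lambda=1$. It must violate (iii), which gives $\ell_R>1+\log_f(|F_1|/k)$. Combining this with $\ell_R\preceq\xi_R\preceq\xi$, we obtain
\begin{equation}\label{eq:star}
0\ \preceq\ \xi-\xi_R\ \preceq\ \ell_L+p-2 .
\end{equation}
This proves the first assertion.

Let $v$ be a right leaf met by $P$, and let $F_v$ and $P_v$ be the edges of $F$ and $P$ at $v$. By regularity and~\eqref{eq:deg},
\[
|F_v|/|P_v|\approx f^{\xi-\xi_R},\qquad |P_v|\gtrsim|P|/a_R\gtrsim f^{1-p}.
\]
There are no parallel edges, so the edges of $F_v$ have distinct left ends. The closure of $F_v$ at level $L$ therefore meets $|F_v|$ left leaves and contains $\gtrsim|P_v|\,k/a_L$ edges of $E^\circ$. After cleaning,
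\begin{align*}
\Phi'_L&\preceq2\log_f\frac{a_L}{|P_v|}+\log_f\frac{|F_v|}{a_L}
=\log_fa_L-\log_f|P_v|+\log_f\frac{|F_v|}{|P_v|}\\
&\preceq(5-\eps-z_L)+(p-1)+(\ell_L+p-2),
\end{align*}
by~\eqref{eq:five} and~\eqref{eq:star}. This is the claimed bound.
\end{pf}

\begin{cl}[Closure step]\label{cl:close}
Let $(F,P)$ be a configuration, and suppose that $\Phi\preceq2-\eps$, where $\Phi$ is $\Phi_L$ or $\Phi_R$. Then for some $X\in\{L,R\}$, two operations lead to a configuration with
\[
p'\preceq1-\eps,\qquad \ell'_X+2p'\preceq\Phi+(z_X-2).
\]
\end{cl}
\begin{pf}
By symmetry let $\Phi=\Phi_L$. By~\eqref{eq:pot}, both $p$ and $\ell_L+p$ are $\preceq2-\eps$. If $\ell_L>1$, then $p\preceq1-\eps$, and the first assertion of Claim~\ref{cl:star} gives a contradiction. So $F$ satisfies (i).

Let $\lambda$ be the largest power of two that is at most $\max\{1,f^{\xi-\xi_L}\}$. Then $\lambda\le|F|\le n^2$, and $\lambda\approx f^{\xi-\xi_L}$ by~\eqref{eq:conf}. As $F$ is not a left $\lambda$-piece, it violates (ii) or (iii) at some level $j$. Let $X$ be the side of $j$. We show that
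\begin{equation}\label{eq:three}
p_j\preceq p-1,\qquad \xi_j-z_j\preceq\xi_L-1,\qquad \xi_j\preceq\Phi-p+z_X-2 .
\end{equation}

\noindent{\bf Case 1 (left level):} Here $z_j>1$ and $\xi_j-p_j>1+\xi-p-\log_f\lambda\succeq1+\xi_L-p$. The first two inequalities follow from $\xi_j\preceq\xi_L$. The third follows from $\xi_L\preceq\Phi-p$ and~\eqref{eq:z}.

\noindent{\bf Case 2 (right level):} Here $z_j\succeq1+\xi-\xi_L$ and $\xi_j-p_j>1+\xi-p$. The first two inequalities follow from $\xi_j\preceq\xi$. So does the third, because~\eqref{eq:sparse} reads $\xi-p\preceq(\Phi-2p)+z_R-2$.

Now take the closure of $F$ at level $j$. It contains all edges of $E^\circ$ at the level-$j$ nodes met by $P$, and there are $\approx N_j(P)\,k/a_j$ of these. So after cleaning, $p'\preceq p_j\preceq p-1\preceq1-\eps$.

It remains to bound the cost on side $X$. On a level $i$ at or above $j$, the closure meets the same nodes as $F$. Such a level contributes $\xi_i-p_i\preceq\xi_j$ to $\ell'_X$. On a level $i$ below $j$, the closure meets $\lesssim N_j(F)\,N_i(E)/N_j(E)$ nodes, because $E$ is regular. Such a level contributes $\preceq\xi_j-p_j+z_i-z_j$, where $z_i\preceq z_X$. Therefore, by~\eqref{eq:three},
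\begin{align*}
\ell'_X+2p'&\preceq\max\{\,\xi_j+2p_j,\ \ (\xi_j-z_j)+p_j+z_X\,\}\\
&\preceq\max\{\,\Phi+(p-2),\ \ \xi_L+p\,\}+z_X-2\ \preceq\ \Phi+z_X-2 .
\end{align*}
The last step uses $p\preceq2$ and~\eqref{eq:pot}.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:piece}]
Cleaning the pair $(E',E^\circ)$ gives a configuration with $p\preceq0$ and $\ell_L\preceq z_L$. Claim~\ref{cl:star} turns it into one with $\Phi_L\preceq2-\eps$. Whenever a configuration has potential $\Phi\preceq2-\eps$ on one of its sides, we apply Claim~\ref{cl:close} and then Claim~\ref{cl:star} with the same $X$. The terms $z_X-2$ cancel, and we get a configuration with $\Phi'_X\preceq\Phi-\eps$. After $\lceil2/\eps\rceil$ such rounds some potential is $\preceq-\eps$, which contradicts~\eqref{eq:pot}.

Every set in this argument, including the sets $F_1$, is obtained by at most $4+5\lceil2/\eps\rceil+1\le15/\eps$ operations. So all of them are indeed listed.
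\end{pf}

\subsection{Approximation algorithm for $k$-forest}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
We use the greedy algorithm, as in~\cite{ghnr}. While $k'>0$ more demands are needed, run Lemma~\ref{lem:ratio} with target $k'$ on the demands not yet chosen, and buy the tree it returns. The optimal forest connects at least $k'$ of these demands, so one of its components gives a ratio of at most $OPT/k'$. If $\alpha$ is the guarantee of Lemma~\ref{lem:ratio}, the total length is at most $\alpha\,(1+\frac12+\dots+\frac1k)\,OPT$. Since $k\le m$, the logarithm can be absorbed into $m^\eps$. It can be absorbed into $n^\eps$ when $k$ is polynomial in $n$.
\end{pf}

\section{Applications to Dial-a-Ride problems}\label{sec:dr}

We use three results of Gupta et al.~\cite[Section~3]{ghnr}.
\begin{enumerate}
\item[(a)] An $\alpha$-approximation for minimum-ratio $k$-forest gives an $O(\alpha\log^2m)$-approximation for Dial-a-Ride.
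\item[(b)] It also gives an $O(\alpha\log^2m)$-approximation for non-uniform Dial-a-Ride.
\item[(c)] An $\alpha$-approximation for Dial-a-Ride instances with $O(n^4)$ objects gives an $O(\alpha)$-approximation for weighted Dial-a-Ride with any number of objects.
\end{enumerate}

\begin{pf}[Proof of Theorem~\ref{thm:dr}]
The reductions make polynomially many calls to Lemma~\ref{lem:ratio}, so by repetition we may assume that all calls succeed. By (a), instances with $O(n^4)$ objects have an $O(n^{1/5+\eps}\log^2n)$-approximation. By (c), so do all weighted instances, and these include the unweighted ones. Rescaling $\eps$ removes the logarithms. The non-uniform case follows from (b).
\end{pf}

\section{The Effect of Depth}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. We start from a planted dense subgraph instance and replace each vertex by a class of twins. This raises the degrees at a small price in $n$. On a star it would gain nothing, since a solution could buy whole classes. We therefore scatter the twins over a deep tree, where buying many twins from each of many classes is expensive outside the planted part.

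Let
\[
\eta=\frac{\sqrt2}{4},\qquad \sigma=\frac{2\eta}{1+2\eta}=\sqrt2-1,\qquad \kappa=2+4\eta .
\]
We will often use $8\eta^2=1$. Fix a small $\delta>0$, set $h=\lceil(1+4\eta)/\delta\rceil$, and let $q\to\infty$. Put
\[
C=q^{5/2+7\eta},\qquad \tau=q^{\eta},\qquad \pi=q^{-\kappa},\qquad \rho=q^{2\eta+\delta},\qquad b=q^{(1+2\eta)\delta}.
\]
Also put $N_i=\rho b^i$ and $T_i=\rho b^{\sigma i}$, so that $N_i/T_i=q^{\delta i}$. Cardinalities are rounded up. The resulting constant factors are absorbed by all estimates below, and we suppress them.

\hd{The distribution $\QQ$} There is a left and a right side. Each has a forest of $\rho$ complete $b$-ary trees of depth $h$, with $N_i$ nodes at depth $i$. Each side also has $C$ {\em classes} of $\tau$ {\em terminals} each. Every terminal is attached to an independent uniformly random node of depth $h$ on its side. All roots are attached to a common center. The edge above a node of depth $i$ has length $1/T_i$, and the edge above a terminal has length $q^{-1-4\eta}$. Each left class is {\em linked} to each right class independently with probability $\pi$. A link creates all $\tau^2$ demands between its two classes. The target is $k=q^{\kappa-2\delta}$.

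Since $N_h=q^{2+8\eta+O(\delta)}$, the number of vertices is $n=\Theta(C\tau)=\Theta(q^{5/2+2\sqrt2})$. Thus $q=\Theta(n^\theta)$.

\hd{The distribution $\PP$} A {\em template} $\Pi$ is a smaller structure drawn in the same way. On each side it has $\rho$ trees of arity $b^\sigma$ and depth $h$, and $C^\sigma=q^{1+3\eta}$ classes of $\tau$ terminals. Its link probability is $\pi^\sigma q^{-\delta}=q^{-4\eta-\delta}$. With high probability it has $\Theta(q^{\kappa-\delta})\ge k$ demands.

We embed a fixed template at random, preserving sides. Classes are mapped by a uniform injection, and the terminals of each class by a uniform bijection. Each root goes to a uniformly random root, and each other forest node goes to a uniformly random child of its parent's image. All these choices are independent. We make the image of every link a link, and attach the image of every terminal to the image of its parent. Everything else is drawn as in $\QQ$. Call this distribution $\PP_\Pi$.

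On each side, the image of the template has at most $T_i$ nodes of depth $i$, and $q^{1+4\eta}$ terminals. So if $\Pi$ has at least $k$ demands, the optimum under $\PP_\Pi$ is $O(1)$. Theorem~\ref{thm:lb} now follows from the next two claims, by taking $\delta$ small and $\PP=\PP_\Pi$ for a typical template $\Pi$.

\begin{cl}\label{cl:sound}
Let $\beta=\sqrt\delta$. If $\delta$ is small enough, then with high probability the optimum under $\QQ$ exceeds $q^{1-\beta}$.
\end{cl}
\begin{pf}
With high probability the following three bounds hold, up to factors $O(\log q)$, for all sets $A,A'$ of classes and all sets $U$ of nodes at a common depth $i$. Each set lies on one side.
\begin{enumerate}
\item[(R1)] The number of links between $A$ and $A'$ is at most $|A|+|A'|+\pi|A||A'|$.
\item[(R2)] The number of terminals of $A$ below $U$ is at most $|A|+|U|+\tau|A||U|/N_i$.
\item[(R3)] The number of links between $A$ and the classes with a terminal below $U$ is at most $|A|+|U|+\pi|A|\cdot C\tau|U|/N_i$.
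\end{enumerate}
Indeed, a sum of independent indicators with mean $M$ exceeds $2M+t$ with probability at most $2^{-t}$. Take $t$ to be $O(\log q)$ times the total size of the two sets, and use a union bound. For (R3), expose the attachments first. With high probability every node of depth $i$ has at most $2C\tau/N_i$ terminals below it, and the links are independent of the attachments.

Suppose that these bounds hold and that some solution has length at most $q^{1-\beta}$. Say that it {\em uses} the endpoints of the demands it connects, and all their ancestors. Every demand path passes through the center. So the solution uses at most $q^{\kappa-\beta}$ terminals, and at most $q^{1-\beta}T_i$ nodes of depth $i$.

In this proof, $x\preceq y$ means $x\le y+O(\delta)$ with an absolute constant. Such errors are negligible compared with $\beta$. Group the classes by their number of used terminals, rounded to a power of two, and take the pair of groups with the most connected demands. This gives sets $A$ and $A'$ of $q^a$ and $q^{a'}$ classes on opposite sides. Their classes have $\Theta(q^w)$ and $\Theta(q^{w'})$ used terminals respectively, where $w,w'\in[0,\eta]$. If there are $q^e$ links between them, then
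\begin{equation}\label{eq:sol}
e\succeq\kappa-w-w',\qquad a+w\preceq\kappa-\beta,\qquad a'+w'\preceq\kappa-\beta .
\end{equation}
By (R1), $e\preceq\max\{a,a',a+a'-\kappa\}$. The last term is $\preceq e-2\beta$. So by symmetry we may assume that $e\preceq a'$. Then $a'+w'\succeq\kappa-w$, and hence $w\succeq\beta$.

For $z\in[0,1+4\eta]$, consider the used nodes of depth $\lceil z/\delta\rceil$ on either side. They form at most a $q^{1-\beta-z}$ fraction of the nodes there, and their number has exponent
\[
\preceq\ u(z):=1-\beta+2\eta(1+z).
\]
By (R2), $a+w\preceq\max\{a,\ u(z),\ a+\eta+1-\beta-z\}$. Consequently,
\begin{equation}\label{eq:twins}
\text{if } z\ge1+\eta-w,\quad\text{then}\quad w\preceq0\ \text{ or }\ a+w\preceq u(z).
\end{equation}
The same holds for $a'$ and $w'$.

Apply~\eqref{eq:twins} to $A$ with $z=1+\eta-w$. Since $w\succeq\beta$, we get
\begin{equation}\label{eq:few}
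a+w\preceq\tfrac54+4\eta-2\eta w-\beta .
\end{equation}
Next apply it to $A'$ with $z'=1+4\eta-4\eta w$, which is at least $\frac12+4\eta>1+\eta$. Here $u(z')=\kappa-w-\beta$, whereas $a'+w'\succeq\kappa-w$. So $w'\preceq0$, and $e\succeq\kappa-w$.

Finally, every class of $A'$ has a terminal below a used node of depth $\lceil z'/\delta\rceil$. So (R3) gives
\[
e\preceq\max\{\,a,\ \ u(z'),\ \ a-\kappa+(\tfrac52+8\eta)+(1-\beta-z')\,\}.
\]
The first two terms are $\preceq\kappa-w-\beta$. The third equals $a+\frac12+4\eta w-\beta$. By~\eqref{eq:few} and $2\eta w\le\frac14$, it is $\preceq\kappa-w-2\beta$. This contradicts $e\succeq\kappa-w$.
\end{pf}

\begin{cl}\label{cl:low}
There is a $\gamma=\gamma(\delta)>0$ such that, with high probability over $\Pi$, the pair $\PP_\Pi,\QQ$ satisfies part~3 of Theorem~\ref{thm:lb}.
\end{cl}
\begin{pf}
Under $\QQ$ an instance is given by independent coordinates, one for each possible link and one for the parent of each terminal. A polynomial $g$ of degree at most $D=n^\gamma$ is a sum of functions of at most $D$ coordinates. All norms below are in $L^2(\QQ)$.

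Call the links and terminals of $\Pi$ its {\em elements}. Given the embedding, the likelihood ratio with respect to $\QQ$ is $\prod_x(1+\chi_x)$, over all elements $x$. For a link, $1+\chi_x$ is $1/\pi$ times the indicator that its image is a link. For a terminal, $1+\chi_x$ is $N_h$ times the indicator that its image is attached to the image of its parent. The $\chi_x$ have mean zero and depend on distinct coordinates.

For a set $S$ of elements, let $L_S$ be the average of $\prod_{x\in S}\chi_x$ over the embedding. Then $d\PP_\Pi/d\QQ=\sum_SL_S$. Here $L_\emptyset=1$, the other terms have mean zero, and $L_S$ is orthogonal to $g$ when $|S|>D$. Hence
\[
|\E_{\PP_\Pi}g-\E_\QQ\, g|\le W\sqrt{\mathrm{Var}_\QQ\, g},\qquad\text{where}\quad W=\sum_{1\le|S|\le D}\|L_S\| .
\]

Let $S$ consist of $e$ links and $l$ terminals, and let $s=e+l$. Suppose that these involve $c\le2s$ classes, and that the ancestors of the $l$ terminals in the template consist of $r$ roots and $v$ other forest nodes. Put
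\[
H(S)=C^c\,\pi^e\,(\tau/N_h)^l\,\rho^{r}\,b^v .
\]

First, suppose that some terminal $x\in S$ is the only terminal of $S$ below its root. Then the image of its parent is uniform and independent of the rest of the product. Averaging $\chi_x$ over this image gives $0$, so $L_S=0$. We may therefore restrict the sum to sets with $r\le l/2$.

Next we bound $\|L_S\|$. Fix the map $\psi$ on classes and terminals, and average over the map on forest nodes only. The average of $\prod_{x\in S}(1+\chi_x)$ is the density of the uniform distribution on $\rho^rb^v$ outcomes of the coordinates $\psi(S)$. Each outcome has $\QQ$-probability $\pi^eN_h^{-l}$, so this density has squared norm $N_h^l/(\pi^e\rho^rb^v)$. The average $G_\psi$ of $\prod_{x\in S}\chi_x$ is its orthogonal projection onto the functions that have mean zero in each of these coordinates. So $\|G_\psi\|^2$ is no larger. Moreover, $G_\psi$ and $G_{\psi'}$ are orthogonal unless $\psi(S)=\psi'(S)$. For independent $\psi$ and $\psi'$, this event has probability at most $(c/C)^c(l/\tau)^l$, since the two images must involve the same classes and the same terminals. Thus
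\begin{equation}\label{eq:norm}
\|L_S\|^2=\E_{\psi,\psi'}\langle G_\psi,G_{\psi'}\rangle\le(2s)^{3s}/H(S).
\end{equation}

Now let the template be random. The {\em shape} of $S$ is the isomorphism type of the structure formed by its links, its terminals, their classes and the ancestors of the terminals, with sides marked. The shape determines $H(S)$, and there are $(2s)^{O(hs)}$ shapes with $s$ elements. Since $T_h=\rho^{1-\sigma}N_h^\sigma$, the expected number of sets $S$ of a given shape is at most
\[
C^{\sigma c}\,(\pi^\sigma q^{-\delta})^e\,(\tau/T_h)^l\,\rho^r\,b^{\sigma v}
\ =\ H(S)^\sigma\,q^{-\delta e}\,\big(\tau^l\rho^{\,r-l}\big)^{1-\sigma}
\ \le\ H(S)^\sigma\,q^{-\delta s/4}.
\]
The last step uses $r\le l/2$, $\tau/\sqrt\rho=q^{-\delta/2}$ and $\sigma<1/2$. As $2\sigma<1$, the function $t\mapsto t^{2\sigma}$ is subadditive. Together with~\eqref{eq:norm}, this gives
\[
\E_\Pi\,W^{2\sigma}\ \le\ \E_\Pi\sum_{1\le|S|\le D}\|L_S\|^{2\sigma}\ \le\ \sum_{s=1}^{D}\Big((2D)^{O(h)}\,q^{-\delta/4}\Big)^s .
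\]
If $\gamma$ is a small enough multiple of $\delta/h$, this is $o(1)$. By Markov's inequality, $W=o(1)$ with high probability.
\end{pf}

\end{document}
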